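\documentclass{amsart}
\usepackage{amssymb}
\newcommand\alge{\mathcal A}
\newcommand\GR{\mathcal G}
\newcommand\maF{\mathcal F}
\newcommand\maH{\mathcal H}
\newcommand\maJ{\mathcal J}
\newcommand\maP{\mathcal P}
\newcommand\maS{\mathcal S}
\newcommand\maU{\mathcal U}
\newcommand\CC{\mathbb C}
\newcommand\Sp{\mathbb S}
\newcommand\CI{\mathcal C^\infty}
\newcommand\pa{\partial}
\newcommand\HH{\operatorname{HH}}
\newcommand\HC{\operatorname{HC}}
\newcommand\EH{\operatorname{EH}}
\newcommand\cohom{\operatorname{H}}
\newcommand\cl{\operatorname{cl}}
\newcommand\dv{\operatorname{div}}
\newcommand\op{\mathrm{op}}
\newcommand\fib{\mathrm{fib}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\begin{document}

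\title[Degeneration for complete symbols]{Degeneration of the Hochschild spectral sequence for complete symbols on foliations and groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the spectral sequence of the order filtration on the Hochschild complex of complete symbols degenerates at $E^2$ for every foliation and, more generally, for every differentiable groupoid whose units form a manifold with corners. This settles a question and a conjecture of Benameur and Nistor. For foliations the proof is elementary and gives a canonical isomorphism with longitudinal de Rham cohomology. For groupoids we identify the whole mixed complex with the homogeneous Poisson complex, using formality for cyclic chains. As an application we compute the cyclic homology of complete symbols on any compact foliated manifold. An example shows that degeneration fails for twisted symbols.
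\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The Hochschild homology of complete symbols on a closed manifold was computed by Wodzicki \cite{Wo} and by Brylinski and Getzler \cite{BG}. Benameur and Nistor \cite{BN1} took up the same problem for the algebra $\alge(\GR)$ of complete symbols on a differentiable groupoid $\GR$ with units $M$ and Lie algebroid $A$. They showed that the order filtration gives a spectral sequence $\EH^r$ whose $E^2$-term is the homogeneous Poisson homology of $X=A^*\smallsetminus M$. In the introduction of \cite{BN1} they conjectured that it degenerates at $E^2$ and converges.

Complete computations were obtained for algebroids rationally isomorphic to the tangent bundle and for families \cite{BN1,BN2}; see also \cite{LM,MN}. For a foliation $(M,F)$, the paper \cite{BN3} computes $\EH^2$, proves convergence, and determines the lowest and highest Hochschild groups. It proves degeneration for Diophantine linear flows on tori and leaves the general case open.

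We prove degeneration in all cases. Let $(M,F)$ be a compact foliated manifold with leaves of dimension $p$ and codimension $q$. Let $F_1$ be the induced foliation of codimension $q$ on $Y=\Sp^*F\times\Sp^1$. With no hypothesis on $F$, there is a canonical isomorphism (Theorem \ref{thm.fol})
$$
 \HH_m(\alge(M,F))\simeq\bigoplus_{j=0}^q\cohom^{2p+j-m,j}(Y,F_1).
$$
For an arbitrary groupoid, the Hochschild complex with Connes' operator $B$ is equivalent, as a filtered mixed complex, to the Koszul--Brylinski complex of $X$ with the de Rham differential (Theorems \ref{thm.star} and \ref{thm.main}). This proves the conjecture of \cite{BN1}. For compact $M$ it gives
$$
 \HH_m(\alge(\GR))\simeq\bigcup_N\prod_{k\le N}\cohom^\delta_m(X)_k .
$$
It also determines the cyclic homology for foliations (Corollary \ref{cor.HC}):
$$
 \HC_m(\alge(M,F))\simeq\bigoplus_{i\ge0}\cohom^{2p+2i-m}_{\le i}(Y,F_1),
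$$
where $\cohom_{\le i}$ is de Rham cohomology truncated at transverse degree $i$.

The proof for foliations uses a single derivation, with values in symbols twisted by the conormal bundle. It is a version for symbols of Connes' transverse differentiation \cite[III.7]{Co}. Contraction with derivations already appears in the torus example of \cite{BN3}, and our argument follows the pattern of Deligne's degeneration criterion \cite{De}.

The proof for groupoids rests on the formality theorems of Kontsevich, Shoikhet, Dolgushev, and Willwacher. These are known to compute the homology of a formal deformation quantization as the Poisson homology of an associated formal Poisson structure \cite{Ts,Sh,Do2,Wi}. Two further steps are needed here. The first is to pass from formal deformations to homogeneous symbols. The second is to remove a possible lower order correction to the Poisson structure, which we do by playing transposition against a rescaling. Such a correction can destroy degeneration (Example \ref{ex.twist}). Along the way we recover the classification of homogeneous star products due to Dippell, Esposito, and Schnitzer \cite{DES}. For enveloping algebras in place of symbols, comparisons with Poisson (co)homology are due to Kassel \cite{Ka} for Lie algebras and to Kosmeijer and Posthuma \cite{KP} for Lie--Rinehart algebras.

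Sections \ref{Sec.Can} and \ref{Sec.Fol} concern Poisson complexes, and Section \ref{Sec.Symb} introduces the algebras. Section \ref{Sec.HomFol} treats foliations, independently of formality. Sections \ref{Sec.Form} and \ref{Sec.HomGr} treat groupoids. The main notation is introduced as follows:
\begin{itemize}
\item the complexes $\maP_\tau$ and the groups $\cohom^\delta_m(X)_k$ in Definition \ref{def.P};
\item the relation $\sim_t$ in Definition \ref{def.sim};
\item the groups $\cohom^{r,s}(Y;V)$ and $\cohom^m_{\le i}(Y,F_1)$ in Definition \ref{def.H};
\item the class $\cl(\star)$ of a star product in Definition \ref{def.cl}.
\end{itemize}

We use the asymptotically complete Hochschild complex of \cite[Section 5]{BN3}. Symbols are smooth up to the boundary of $M$; the variants with Laurent singularities considered in \cite{BN1} are not treated.

\section{Canonical homology for Lie algebroids\label{Sec.Can}}

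Let $M$ be a $\sigma$-compact manifold with corners and $A\to M$ a Lie algebroid of rank $p\ge1$ with anchor $\varrho$. Functions and tensors are complex valued, and $\cohom^*(A)$ is the cohomology of $(\Gamma(\Lambda^*A^*),d_A)$. A section $\xi$ of $A$ defines a linear function $\ell_\xi$ on $A^*$. The Poisson tensor $G$ of $A^*$ is determined by
$$
 \{\ell_\xi,\ell_\eta\}=\ell_{[\xi,\eta]},\qquad \{\ell_\xi,f\}=\varrho(\xi)f,\qquad \{f,g\}=0\qquad (f,g\in\CI(M)),
$$
where $\{a,a'\}=i_G(da\wedge da')$.

We call the degree of homogeneity under fibre dilations the \emph{weight}, and write $W_k$ for the elements of weight $k$ in a space $W$. Thus $G$ has weight $-1$. In linear coordinates one sees that a smooth $j$-vector field on $A^*$ of weight less than $-j$ is zero. Those of weight $-j$ are the sections of $\Lambda^jA^*$, and on them $[G,\cdot\,]=\pm d_A$. Hence $G+\tau$ is Poisson exactly when $\tau\in\Gamma(\Lambda^2A^*)$ is closed. For a bivector $\gamma$ put $\delta_\gamma=i_\gamma d-d\,i_\gamma$, and let $\delta=\delta_G$.

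\begin{definition}\label{def.P}
Let $X=A^*\smallsetminus M$, and let $\Omega^m(X)_k$ be the space of $m$-forms of weight $k$ supported over a compact subset of $M$. We write $\cohom^\delta_m(X)_k$ for the homology of $\delta$ at $\Omega^m(X)_k$. Let $\widehat\Omega(X)$ be the space of formal series $\sum_{k\le N}\alpha_k$, $\alpha_k\in\Omega(X)_k$, supported over a common compact set. For a closed $\tau\in\Gamma(\Lambda^2A^*)$ we define the mixed complex
$$
 \maP_\tau=(\widehat\Omega(X),\ \delta+\delta_\tau,\ d).
$$
It is filtered by letting $F_k$ consist of the series with $N\le k$.
\end{definition}

All our filtered complexes consist of series of this kind and are bounded below in homological degree. If $M$ is compact, their filtrations are complete. In general, for a relatively compact open set $U\subset M$, consider the series each of whose terms has compact support over $U$. They form a complete subcomplex, and the whole complex is the union of these subcomplexes. Our maps will preserve them, and \emph{assertions about $E^1$ are understood to hold for each $U$}.

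Let $R_t$, $t\ne0$, be multiplication by $t^{m-k}$ on $\Omega^m(X)_k$.

\begin{definition}\label{def.sim}
Let $(C,b,B)$ and $(C',b',B')$ be filtered mixed complexes as above, with given identifications of $\cohom_m(F_k/F_{k-1},b)$ and $\cohom_m(F_k/F_{k-1},b')$ with $\Omega^m(X)_k$. We write $C\sim_tC'$ if $(C,b,B)$ and $(C',b',tB')$ are joined by a finite zigzag of filtered morphisms of mixed complexes, each an isomorphism on $E^1$, whose composite on $E^1$ is $R_t$.
\end{definition}

\begin{lemma}\label{lem.sim}
(i) If $C\sim_tC'$ and $C'\sim_{t'}C''$, then $C\sim_{tt'}C''$.

(ii) If $C\sim_1C'$, then $C$ and $C'$ have isomorphic spectral sequences from $E^1$ on, isomorphic filtered $b$-homology, and isomorphic cyclic homology.

(iii) $\maP_\tau\sim_t\maP_{t\tau}$.
\end{lemma}

\begin{proof}
For (i), multiply the second differential by $t$ throughout the second zigzag.

For (ii), fix $U$ and consider the cone of one of the morphisms. Its graded quotients are acyclic, so a cycle in $F_k$ is, modulo $F_{k-1}$, the boundary of an element of $F_k$. Iterating and using completeness, we find that each $F_k$ of the cone is acyclic. Now take direct limits over $k$ and $U$. A morphism of mixed complexes that is a quasi-isomorphism for $b$ induces an isomorphism in cyclic homology.

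For (iii), the operators $\delta$, $\delta_\tau$, $d$ raise $m-k$ by $0$, $1$, $1$. So $R_t$ conjugates them to $\delta$, $t\delta_\tau$, $td$.
\end{proof}

\section{The canonical complex of a foliation\label{Sec.Fol}}

In this section $M$ is compact without boundary, $A=F$ is a foliation, and $\nu=TM/F$ has rank $q$. The preimages of the leaves define foliations $\maF$ of $X$ and $F_1$ of $Y=\Sp^*F\times\Sp^1$, both with leaves of dimension $2p$.

A \emph{foliated bundle} $V$ on $M$ is a vector bundle with distinguished local frames, called basic, whose transition functions are locally constant along the leaves. The tensor and exterior powers of $\nu^*$ are examples. We use the same letter for the pull-backs of $V$.

On $X$ or $Y$, let $T^s$ be the $s$th power of the ideal of forms generated by $\nu^*$, with $T^s$ the whole algebra for $s\le0$. Then $T^s/T^{s+1}$ is the space $\Omega^{*,s}$ of longitudinal forms with values in $\Lambda^s\nu^*$.

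\begin{definition}\label{def.H}
We denote by $\cohom^{r,s}(Y;V)$ the $r$th cohomology of the longitudinal de Rham complex of $(Y,F_1)$ with values in $\Lambda^s\nu^*\otimes V$. For $V=\CC$ this is the group $\cohom^{r,s}(Y,F_1)$ of \cite{BN3}. We also set
$$
 \cohom^m_{\le i}(Y,F_1)=\cohom^m(\Omega(Y)/T^{i+1},d).
$$
\end{definition}

The operators $d$, $i_G$, and $\delta$ preserve each $T^s$. Since $\delta$ is linear over basic functions, it acts on $V$-valued forms, componentwise in a basic frame. Let $\delta_\maF$ be the operator it induces on $\Omega^{*,s}(X,V)$. The longitudinal symplectic star is a bundle isomorphism acting on the longitudinal factor only. It gives isomorphisms
\begin{equation}\label{eq.star}
 *:\Omega^{r,s}(X,V)_k\longrightarrow\Omega^{2p-r,s}(X,V)_{k+p-r}
\end{equation}
that conjugate $\delta_\maF$ to $\pm d_\maF$. See \cite{Br}, \cite{Va}, and \cite[Sections 3 and 4]{BN3}; the statement is local, so coefficients in $V$ change nothing.

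\begin{lemma}\label{lem.row}
Fix $h$ and $s$. The complex $\big(\bigoplus_k\Omega^{k+h-s,s}(X,V)_k,\delta_\maF\big)$ is acyclic unless $s=h-p$. If $s=h-p$, then $*$ identifies its homology in weight $k$ with $\cohom^{p-k,s}(Y;V)$.
\end{lemma}

\begin{proof}
By \eqref{eq.star}, this is the longitudinal de Rham complex in the fixed weight $s+p-h$. The Euler field is tangent to $\maF$, so Cartan's formula contracts the complex if this weight is not zero. Forms of weight zero on $X\simeq\Sp^*F\times(0,\infty)$ correspond to $\Sp^1$-invariant forms on $Y$. Averaging over $\Sp^1$ shows that these compute the cohomology of $Y$.
\end{proof}

The complex $\bigoplus_k\Omega^{k+h}(X,V)_k$ has the finite filtration $T$, and by the lemma only one quotient can have homology. This gives the following version with coefficients of a result of \cite[Section 4]{BN3}.

\begin{proposition}\label{prop.E2}
We have $\cohom^\delta_{k+h}(X;V)_k\simeq\cohom^{p-k,h-p}(Y;V)$. Every class on the left has a representative in $T^{h-p}$, and the isomorphism applies $*$ to its image in $T^{h-p}/T^{h-p+1}$.
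\end{proposition}

\begin{proposition}\label{prop.HC}
For a foliation, $\HC_m(\maP_0)\simeq\bigoplus_{i\ge0}\cohom^{2p+2i-m}_{\le i}(Y,F_1)$.
\end{proposition}

\begin{proof}
The cyclic complex in degree $m$ is $\bigoplus_{c\ge0}\widehat\Omega^{m-2c}(X)$. To the copy of $\Omega^l(X)_k$ in column $c$ assign the integer $w=l-k+c$. Both $\delta$ and $d$ preserve $w$, so we may compute the homology one $w$ at a time.

Let $K=\bigoplus_{l,k}\Omega^l(X)_k$, with differential $\delta+d$ and cohomological degree $l-2k$. Let $N^a\subset K$ be the sum of the terms with $l-k\ge a$. The part of the cyclic complex with a given $w$ is $K/N^{w+1}$, and $m=2w-(l-2k)$.

The filtrations $N$ and $T$ are finite in each degree of $K$. The joint subquotient with $l-k=h$ and transverse degree $s$ is the complex of Lemma \ref{lem.row}. Put $I=N^{w+1}\cap T^{w+1-p}$. The complex $N^{w+1}/I$ involves only subquotients with $h>s+p$, and $T^{w+1-p}/I$ only those with $h<s+p$. Both are therefore acyclic, and $K/N^{w+1}$ is quasi-isomorphic to $K/T^{w+1-p}$.

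Since $[i_G,\delta]=0$, we have $e^{i_G}de^{-i_G}=d+\delta$. Moreover $i_G$ preserves $T$ and the degree $l-2k$. We may thus replace the differential of $K/T^{w+1-p}$ by $d$. Contraction with the Euler field preserves $T$, so only weight zero contributes. As in Lemma \ref{lem.row}, the result is $\cohom^{2w-m}_{\le w-p}(Y,F_1)$. For fixed $m$ this vanishes for all but finitely many $w$. Now set $i=w-p$.
\end{proof}

\section{Complete symbols and homogeneous star products\label{Sec.Symb}}

We return to a general Lie algebroid.

\begin{definition}
A \emph{homogeneous star product} is an associative product $\star=\sum_{j\ge0}B_j$ with unit $1$, where $B_j$ is a bidifferential operator of weight $-j$ on $A^*$, $B_0$ is the pointwise product, and $B_1(a,a')-B_1(a',a)=\{a,a'\}$. Two such products are \emph{equivalent} if they are conjugate by a series $1+\sum_{j\ge1}S_j$, where $S_j$ is a differential operator of weight $-j$ that kills constants. We denote by $\alge_\star$ the space $\widehat\Omega^0(X)$ with the product $\star$.
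\end{definition}

The $B_j$ are required to be smooth across the zero section. Let $\mathfrak e$ be the space of fibrewise affine functions on $A^*$. Smooth functions of negative weight vanish. Hence $f\star g=fg$ for $f,g\in\CI(M)$, and $\mathfrak e$ is a Lie algebra for the $\star$-commutator. If $u\in\mathfrak e$ has linear part $\ell_\xi$, then $[u,f]=\varrho(\xi)f$. It follows that
$$
 f\circ u:=\tfrac12(f\star u+u\star f)=f\star u+\tfrac12\varrho(\xi)f
$$
is a module structure. With it, $0\to\CI(M)\to\mathfrak e\to\Gamma(A)\to0$ is an extension of Lie algebroids.

\begin{definition}\label{def.cl}
The class $\cl(\star)\in\cohom^2(A)$ is the class of this extension. It is represented by $(\xi,\eta)\mapsto[s\xi,s\eta]-s[\xi,\eta]$ for any $\circ$-linear splitting $s$.
\end{definition}

An equivalence induces an isomorphism of extensions, so it preserves the class. Define the \emph{opposite} product by $a\star^\op a'=\sum_j(-1)^jB_j(a',a)$. It is again a homogeneous star product.

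\begin{lemma}\label{lem.cl}
If $B_1=\frac12\{\cdot,\cdot\}$, then $\cl(\star)$ is represented by $B_2(\ell_\xi,\ell_\eta)-B_2(\ell_\eta,\ell_\xi)$, and $\cl(\star^\op)=-\cl(\star)$.
\end{lemma}

\begin{proof}
Here $f\circ\ell_\xi=f\ell_\xi$, so we may take $s\xi=\ell_\xi$. The product $\star^\op$ has the same $B_1$ and the transposed $B_2$.
\end{proof}

Let now $\GR$ be a differentiable groupoid with Lie algebroid $A$. Let $\alge(\GR)=\Psi^\infty(\GR)/\Psi^{-\infty}(\GR)$ be its algebra of classical complete symbols, compactly supported over $M$ \cite{NWX,BN1}. For the holonomy groupoid of a foliation this is $\alge(M,F)$.

\begin{proposition}\label{prop.symb}
As a filtered algebra, $\alge(\GR)\simeq\alge_\star$ for a homogeneous star product with $\cl(\star)=0$.
\end{proposition}

\begin{proof}
An exponential map from $A$ to $\GR$ defines a complete symbol, which identifies $\alge(\GR)$ with $\widehat\Omega^0(X)$ \cite{NWX}. We multiply the component of weight $k$ by $(-\sqrt{-1})^k$. Then the invariant vector field of $\xi\in\Gamma(A)$ has principal symbol $\ell_\xi$, and the leading term of a commutator is the Poisson bracket.

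An operator on $\GR$ is an invariant family of operators on the fibres of the domain map. By invariance, its symbol in coordinates on a fibre is obtained from its complete symbol by changes of variables. The usual expansions for a change of variables and for a composition have finitely many terms of each weight. Each term is a differential or bidifferential operator with coefficients polynomial in the covariable. So the product is a homogeneous star product.

The space $\mathfrak e$ corresponds to the invariant differential operators of order at most one. Fix a smooth positive density on $M$, let $\dv\xi$ be the divergence of $\varrho(\xi)$, and put $s\xi=\xi+\frac12\dv\xi$. The identity $\dv(f\xi)=f\dv\xi+\varrho(\xi)f$ says that $s$ is $\circ$-linear. The identity $\dv[\xi,\eta]=\varrho(\xi)\dv\eta-\varrho(\eta)\dv\xi$ says that $s$ preserves brackets. Thus $\cl(\star)=0$.
\end{proof}

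The Hochschild complex $\maH(\alge_\star)$ consists in degree $m$ of the series $\sum_{k\le N}c_k$ of the following kind. Each $c_k$ is a finite sum of smooth functions on $X^{m+1}$ that are homogeneous in each variable, with total weight $k$. All terms are supported over $L^{m+1}$ for one compact set $L\subset M$. The operators $b$ and $B$ are given by the usual formulas.

If $M$ is not compact, we define $B$ in the usual way for non-unital algebras, by also allowing an adjoined unit as the first factor when $m\ge1$. The graded algebra has local units, so this does not change $E^1$ or the homology.

We use the following result of \cite[Sections 1 and 3]{BN1} and \cite[Section 6]{BN3}. The Hochschild--Kostant--Rosenberg (HKR) map
$$
 \chi(a_0\otimes\dots\otimes a_m)=\frac1{m!}\,a_0\,da_1\cdots da_m
$$
identifies $\EH^1_{k,h}$ with $\Omega^{k+h}(X)_k$, and $d^1$ with $\delta$. The inverse of $\chi$ on homology is antisymmetrization. The differential $d^r$ maps $\EH^r_{k,h}$ to $\EH^r_{k-r,h+r-1}$.

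\section{Homology of complete symbols on foliations\label{Sec.HomFol}}

We keep the assumptions of Section \ref{Sec.Fol} and write $\alge=\alge(M,F)$. Symbols form a sheaf on $M$ in which basic functions are central. A foliated bundle $V$ therefore defines a filtered $\alge$-bimodule $\alge(V)$. Its elements have the form $\sum a^\alpha e_\alpha$ in a basic frame $(e_\alpha)$, where the $a^\alpha$ are symbols. There are products $\alge(V)\otimes_\alge\alge(V')\to\alge(V\otimes V')$.

A partition of unity identifies $\alge(V)$ with $\widehat\Omega^0(X,V)$, and all the products become series of bidifferential operators. We define the Hochschild complex $\maH(V)$ with coefficients in $\alge(V)$ as before, with the first variable taking values in $V$. Let $\EH^r(V)$ be its spectral sequence and $\HH_*(V)$ its homology.

Since $V$ is a summand of a trivial bundle, $\EH^1_{k,h}(V)=\Omega^{k+h}(X,V)_k$. On antisymmetrized cycles, $d^1$ involves only the leading terms of commutators \cite{Br}. In a basic frame these are componentwise Poisson brackets, so $d^1=\delta$. By Proposition \ref{prop.E2},
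\begin{equation}\label{eq.E2V}
 \EH^2_{k,p+s}(V)\simeq\cohom^{p-k,s}(Y;V).
\end{equation}
We call this \emph{row $s$}. It vanishes unless $0\le s\le q$.

Choose a complement $H$ to $F$ in $TM$. In a foliation chart with transverse coordinates $y^i$, let $Z_i=\pa/\pa y^i+v_i$, with $v_i$ tangent to $F$, be the lift of $\pa/\pa y^i$ to $H$. For a family $a$ of operators along the plaques, the commutator $[Z_i,a]=\pa a/\pa y^i+[v_i,a]$ is again such a family, and its order is at most that of $a$. Put
$$
 D(a)=\sum_i[Z_i,a]\,dy^i .
$$
A change of chart transforms the $Z_i$ and the $dy^i$ by mutually inverse basic matrices. Also $[fZ_i,a]=f[Z_i,a]$ when $f$ is basic. So $D$ is a globally defined, order preserving derivation $\alge\to\alge(\nu^*)$. It gives a filtered map $\iota:\maH_m(V)\to\maH_{m-1}(V\otimes\nu^*)$,
$$
 \iota(u\otimes a_1\otimes\dots\otimes a_m)=uD(a_1)\otimes a_2\otimes\dots\otimes a_m ,
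$$
and the Leibniz rule gives $b\iota=-\iota b$.

\begin{lemma}\label{lem.iota}
The map induced by $\iota$ from row $s$ of $\EH^2(V)$ to row $s-1$ of $\EH^2(V\otimes\nu^*)$ is injective for $s\ge1$. The map induced on homology does not depend on $H$.
\end{lemma}

\begin{proof}
On principal symbols, $[Z_i,\cdot\,]$ acts as the vector field $\tilde Z_i=\pa/\pa y^i+\{\ell_{v_i},\cdot\,\}$ on $X$. Evaluating $\iota$ on antisymmetrized cycles shows that it acts on $\EH^1$ by
$$
 \alpha\longmapsto\sum_i i_{\tilde Z_i}\alpha\otimes dy^i .
$$
This maps $T^s$ to $T^{s-1}$. On the graded quotients it is, up to sign, the map
$$
 c:\Lambda^s\nu^*\to\Lambda^{s-1}\nu^*\otimes\nu^*,\qquad c(\gamma)=\sum_ii_{\pa/\pa y^i}\gamma\otimes dy^i,
$$
tensored with the identity of the longitudinal factor and of $V$. It commutes with $*$. By Proposition \ref{prop.E2}, $\iota$ acts on \eqref{eq.E2V} as $\pm c$. For $s\ge1$, the map $\gamma'\otimes\theta\mapsto\frac1s\,\theta\wedge\gamma'$ is a morphism of foliated bundles and a left inverse of $c$. This proves injectivity.

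Changing $H$ changes $D$ by $[v,\cdot\,]$ for some $v\in\Gamma(F\otimes\nu^*)\subset\alge(\nu^*)$. The resulting change in $\iota$ is the commutator of $b$ with $u\otimes a_1\otimes\cdots\mapsto uv\otimes a_1\otimes\cdots$.
\end{proof}

\begin{theorem}\label{thm.fol}
For every compact foliated manifold $(M,F)$ and every foliated bundle $V$, the spectral sequence $\EH^r(V)$ degenerates at $E^2$. There is a canonical isomorphism
$$
 \HH_m(\alge(M,F))\simeq\bigoplus_{j=0}^q\cohom^{2p+j-m,j}(\Sp^*F\times\Sp^1,F_1).
$$
\end{theorem}

\begin{proof}
Let $r\ge2$ and assume that $\EH^r(V)=\EH^2(V)$ for all $V$. We show by induction on $s$ that $d^r$ vanishes on row $s$ for all $V$. This is clear for $s=-1$. Let $x$ lie in row $s\ge0$. Then $\iota x$ lies in row $s-1$, so
$$
 \iota\,d^rx=-d^r\iota x=0 .
$$
But $d^rx$ lies in row $s+r-1\ge1$, where $\iota$ is injective. Thus $d^rx=0$, and induction on $r$ proves degeneration.

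The rows $s<0$ vanish, so there is an edge map
$$
 e:\HH_m(V)\to\EH^2_{m-p,p}(V)=\cohom^{2p-m,0}(Y;V).
$$
Let $\Theta_j$ be the composite of $e\,\iota^j$ with the exterior product $(\nu^*)^{\otimes j}\to\Lambda^j\nu^*$:
$$
 \Theta_j:\HH_m(\alge)\to\cohom^{2p+j-m,0}(Y;\Lambda^j\nu^*)=\cohom^{2p+j-m,j}(Y,F_1).
$$
By Lemma \ref{lem.iota} it is independent of $H$.

The spectral sequence of $\alge$ converges \cite[Section 6]{BN3}. So the filtration of $\HH_m(\alge)$ is finite, and its quotient $F_{m-p-j}/F_{m-p-j-1}$ is the group of row $j$. The map $\Theta_j$ vanishes on $F_{m-p-j-1}$. On this quotient it is $\pm j!$ times the identification \eqref{eq.E2V}, by the proof of Lemma \ref{lem.iota}. Hence $(\Theta_0,\dots,\Theta_q)$ is triangular with invertible diagonal.
\end{proof}

\section{Formality and homogeneity\label{Sec.Form}}

Let $N$ be a manifold without boundary. We write $T(N)$ for the graded Lie algebra of multivector fields, and $D(N)$ for the differential graded Lie algebra of normalized multidifferential Hochschild cochains. Let $J(N)$ be the normalized Hochschild complex whose $m$-chains are $\infty$-jets along the diagonal of $N^{m+1}$. Then $D(N)$ acts on $J(N)$, and $T(N)$ on $\Omega(N)$, by Lie derivatives. We fix signs so that a bivector $\gamma$ acts by $\delta_\gamma$ and has HKR cochain $\frac12i_\gamma(da\wedge da')$.

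Let $J^\fib$ and $\Omega^\fib$ be the bundles of normalized chains and of forms on the formal neighborhoods of $0$ in the tangent spaces. A torsion-free connection $\nabla$ determines flat Fedosov connections on them. The flat sections are the Taylor lifts of the elements of $J(N)$ and $\Omega(N)$.

We use formality in the following form. The local morphisms are those of Kontsevich \cite{Ko} and Shoikhet \cite{Sh}. The globalization and its naturality are due to Dolgushev \cite{Do1,Do2,Do3}. Part (b) is Willwacher's theorem; the diagram is the one in the proof of his corollary on cyclic chains \cite[Section 1]{Wi}. See also \cite[Sections 1 and 2]{CFW}.

\begin{theorem}[Kontsevich, Shoikhet, Dolgushev, Willwacher]\label{thm.form}
The connection $\nabla$ determines an $L_\infty$-morphism $\maU:T(N)\to D(N)$ and morphisms of $L_\infty$-modules over $T(N)$
\begin{equation}\label{eq.zig}
 J(N)\xrightarrow{\ \lambda\ }\Omega(N,J^\fib)\xrightarrow{\ \maS\ }\Omega(N,\Omega^\fib)\xleftarrow{\ \lambda'\ }\Omega(N),
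\end{equation}
where $T(N)$ acts on $J(N)$ through $\maU$, with the following properties.

(a) The linear term $\maU_1$ is the HKR map. The linear terms $\lambda_0$ and $\lambda'_0$ are the Taylor lifts. The linear term $\maS_0$ is the fibrewise map $\chi$ plus terms raising the degree of forms on $N$.

(b) The four modules are mixed complexes, with second differentials $B$, fibrewise $B$, fibrewise $d$, and $d$. These commute, in the graded sense, with the module structures and with the three morphisms.

(c) All structure maps are given, in each Taylor degree along the fibres, by multidifferential operators. They commute with open embeddings that preserve the connections. The same is true of the Fedosov homotopies, which contract the de Rham complexes of $J^\fib$ and $\Omega^\fib$ onto their flat sections.
\end{theorem}

We apply this to $N=A^*$ and its open subset $X$. Glue the flat connections of linear charts of $A^*$ with a partition of unity on $M$. The result is torsion-free and invariant under dilations. By (c), all structure maps then preserve total weight.

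If $M$ has corners, first embed it in a manifold without boundary of the same dimension, and extend the vector bundle $A^*$. The algebroid structure need not be extended. The structure maps and the identities among them restrict over $M$, because they are differential operators and smooth sections over $M$ extend.

\begin{lemma}\label{lem.weight}
On $A^*$, the map $\maU_1$ is a quasi-isomorphism in each weight. On $X$, with compact supports over any open $U\subset M$, the maps $\chi:J(X)\to\Omega(X)$, $\lambda_0$, $\lambda'_0$, and $\maS_0$ are quasi-isomorphisms in each weight. Moreover $\maS_0\lambda_0=\lambda'_0\chi$ in homology.
\end{lemma}

\begin{proof}
The formal exponential map of $\nabla$ identifies $J$ with the sections of the bundle of reduced bar complexes of the formal power series algebras of the tangent spaces. Dually, it identifies $D$ with the sections of a bundle of cobar complexes. These bundles are associated to complexes of representations of the general linear group that are finite dimensional in each polynomial degree. By complete reducibility, the fibrewise HKR maps have equivariant homotopy inverses and homotopies. The associated bundle maps preserve weights and supports. This proves the assertions on $\maU_1$ and $\chi$; compare \cite[Section 2]{DES}.

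For $\lambda_0$ and $\lambda'_0$ use the Fedosov homotopies. They also preserve weights and supports, and the degree of forms on $X$ is bounded.

These homotopies show too that the class of a cycle in $\Omega(X,\Omega^\fib)$ is determined by its component of degree zero on $X$. By (a), this component is the same for $\maS_0\lambda_0(c)$ and for $\lambda'_0\chi(c)$. So the two maps agree in homology, and $\maS_0$ is a quasi-isomorphism.
\end{proof}

For a closed $\tau\in\Gamma(\Lambda^2A^*)$, put $\Pi=G+\tau$ and
$$
 \star_\tau=B_0+\sum_{n\ge1}\frac1{n!}\,\maU_n(\Pi,\dots,\Pi).
$$
The $n$th term has weights at most $-n$, so this is a well defined homogeneous star product. Let $\kappa$ be a closed form representing $\cl(\star_0)$. We shall not need to know its class.

\begin{proposition}\label{prop.class}
We have $\cl(\star_\tau)=[\tau+\kappa]$. Every homogeneous star product of class $[\sigma]$ is equivalent to $\star_{\sigma-\kappa}$.
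\end{proposition}

\begin{proof}
The product $\star_\tau$ has $B_1=\frac12\{\cdot,\cdot\}$ and $B_2=\maU_1(\tau)+\frac12\maU_2(G,G)$. The first assertion thus follows from Lemma \ref{lem.cl}.

By Lemma \ref{lem.weight}, $\maU$ is a filtered quasi-isomorphism between the pronilpotent Lie algebras $\prod_{k\le-1}T(A^*)_k$ and $\prod_{k\le-1}D(A^*)_k$. It therefore induces a bijection on gauge classes of Maurer--Cartan elements \cite{Ko,DR}. Hence any homogeneous star product is equivalent to the image of a Maurer--Cartan element of the first algebra.

That element has components of weights $-1$ and $-2$ only. The first is $G$, because equivalence preserves the leading term of commutators. So the element is $G+\tau$ with $\tau$ closed, and $[\tau]=[\sigma-\kappa]$ by the first assertion. Finally, the gauge transformation by a section $\beta$ of $A^*$, viewed as a vector field of weight $-1$, sends $G+\tau$ to $G+\tau\pm d_A\beta$.
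\end{proof}

In particular homogeneous star products are classified by $\cohom^2(A)$, as was shown in \cite{DES}.

For each module $W$ in \eqref{eq.zig}, with $N=X$, let $\widehat W$ be the space of series of homogeneous elements, formed as in Definition \ref{def.P}. A homogeneous star product defines a Hochschild differential $b_\star$ on $\widehat J(X)$, since the $B_j$ are bidifferential. Put $\maJ_\star=(\widehat J(X),b_\star,B)$, and identify its $E^1$-term by means of $\chi$.

\begin{proposition}\label{prop.three}
(i) $\maH(\alge_\star)\sim_1\maJ_\star$.

(ii) If $\star$ is equivalent to $\star_\tau$, then $\maJ_\star\sim_1\maP_\tau$.

(iii) $\maJ_\star\sim_{-1}\maJ_{\star^\op}$.
\end{proposition}

\begin{proof}
(i) Taking jets along the diagonal and normalizing is a filtered morphism of mixed complexes. On graded quotients it commutes with $\chi$, which is a quasi-isomorphism on both sides.

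(ii) An equivalence, applied in each variable, gives an isomorphism $\maJ_\star\simeq\maJ_{\star_\tau}$ that is the identity on graded quotients. So let $\star=\star_\tau$.

Twist the modules and morphisms of \eqref{eq.zig} by the Maurer--Cartan element $\Pi=G+\tau$ \cite[Section 2]{Do2}. This replaces the differential of a module, or the linear term of a morphism, by a series $\sum_{n\ge0}\frac1{n!}\phi_n(\Pi,\dots,\Pi;\cdot\,)$, where the $\phi_n$ are its structure maps. The $n$th term preserves supports and lowers weights by at least $n$. So these series act on the spaces $\widehat W$.

By Theorem \ref{thm.form}(b), we obtain a zigzag of filtered mixed complexes. Its ends are $\maJ_{\star_\tau}$ and $\maP_\tau$. On graded quotients it is the untwisted zigzag, so Lemma \ref{lem.weight} completes the proof.

(iii) For a chain $c$ of degree $m$ and weight $k$, put
$$
 (\theta c)(x_0,x_1,\dots,x_m)=(-1)^{k+m(m+1)/2}\,c(x_0,x_m,\dots,x_1).
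$$
The reversal with the sign $(-1)^{m(m+1)/2}$ carries the Hochschild differential of a product to that of the transposed product. On normalized chains it anticommutes with $B$ \cite[Section 5.2]{Lo}. The factor $(-1)^k$ multiplies the contribution of $B_j$ by $(-1)^j$. Hence $\theta b_\star=b_{\star^\op}\theta$ and $\theta B=-B\theta$. Reversing $m$ one-forms gives the sign $(-1)^{m(m-1)/2}$, so $\chi\theta=(-1)^{m-k}\chi=R_{-1}\chi$.
\end{proof}

\section{Homology of complete symbols on groupoids\label{Sec.HomGr}}

The results so far identify $\maH(\alge_\star)$ with $\maP_{\sigma-\kappa}$, where $[\sigma]=\cl(\star)$. We now remove $\kappa$.

\begin{theorem}\label{thm.star}
Let $A$ be any Lie algebroid over a $\sigma$-compact manifold with corners. If $\star$ is a homogeneous star product on $A^*$ of class $[\sigma]$, then $\maH(\alge_\star)\sim_1\maP_\sigma$.
\end{theorem}

\begin{proof}
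Let $\diamond=\star_{2\sigma-2\kappa}$. Its class is $[2\sigma-\kappa]$, so $\diamond^\op$ has class $[\kappa-2\sigma]$ by Lemma \ref{lem.cl}. By Proposition \ref{prop.class}, $\star$ is equivalent to $\star_{\sigma-\kappa}$ and $\diamond^\op$ is equivalent to $\star_{-2\sigma}$. Proposition \ref{prop.three} and Lemma \ref{lem.sim}(iii) now give
\begin{multline*}
 \maH(\alge_\star)\sim_1\maJ_\star\sim_1\maP_{\sigma-\kappa}\sim_2\maP_{2\sigma-2\kappa}\sim_1\maJ_\diamond\\
 \sim_{-1}\maJ_{\diamond^\op}\sim_1\maP_{-2\sigma}\sim_{-1/2}\maP_\sigma .
\end{multline*}
The product of the subscripts is $1$, so Lemma \ref{lem.sim}(i) applies.
\end{proof}

\begin{theorem}\label{thm.main}
Let $\GR$ be a differentiable groupoid whose units $M$ form a $\sigma$-compact manifold with corners, and let $X=A^*\smallsetminus M$.

(i) The Hochschild and cyclic homology of $\alge(\GR)$ are those of the mixed complex $(\widehat\Omega(X),\delta,d)$.

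(ii) The spectral sequence $\EH^r$ degenerates at $E^2$, and
$$
 F_k\HH_m(\alge(\GR))/F_{k-1}\HH_m(\alge(\GR))\simeq\EH^2_{k,m-k}=\cohom^\delta_m(X)_k .
$$

(iii) If $M$ is compact, there is a filtered isomorphism
$$
 \HH_m(\alge(\GR))\simeq\bigcup_N\prod_{k\le N}\cohom^\delta_m(X)_k .
$$
In general, $\HH_m(\alge(\GR))$ is the direct limit, over relatively compact open sets $U\subset M$, of the same expression formed with compact supports over $U$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop.symb} and Theorem \ref{thm.star}, $\maH(\alge(\GR))\sim_1\maP_0$. By Lemma \ref{lem.sim}(ii), this proves (i) and reduces the rest to $\maP_0$. There the differential $\delta$ is homogeneous of weight $-1$, so $d^r=0$ for $r\ge2$. For each $U$, a series is a cycle, or a boundary, exactly when each of its terms is. This gives (iii) and the formula in (ii).
\end{proof}

Combining part (i) with Proposition \ref{prop.HC}, we obtain the cyclic homology for foliations.

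\begin{corollary}\label{cor.HC}
For every compact foliated manifold with leaves of dimension $p$,
$$
 \HC_m(\alge(M,F))\simeq\bigoplus_{i\ge0}\cohom_{\le i}^{2p+2i-m}(\Sp^*F\times\Sp^1,F_1).
$$
\end{corollary}

For $m\ge2p+2q$, only terms with $i\ge q$ occur, and the right side is the even or odd cohomology of $\Sp^*F\times\Sp^1$. This agrees with the periodic cyclic homology found in \cite{BN1}.

We close with two examples. The first removes the Diophantine condition from the example of \cite{BN3}.

\begin{example}
Let $M=(\Sp^1)^n$ be foliated by any nonzero constant vector field $v$. The normal bundle has a global basic frame, and $Y$ consists of two copies of $M\times\Sp^1$. So Theorem \ref{thm.fol} gives
$$
 \HH_m(\alge(M,F))\simeq\CC^2\otimes\big(\ker v\otimes\Lambda^{m-1}\CC^n\ \oplus\ \operatorname{coker}v\otimes\Lambda^m\CC^n\big),
$$
where $v$ acts on $\CI(M)$. In the Diophantine case the kernel and cokernel are one dimensional, and we recover $\CC^2\otimes\Lambda^m\CC^{n+1}$.
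\end{example}

The second shows that degeneration is not a consequence of the principal symbol calculus alone.

\begin{example}\label{ex.twist}
Let $M=(\Sp^1)^2\times\Sp^1$, with coordinates $(x^1,x^2,y)$, be foliated by the tori $y=\mathrm{const}$. Let $\xi_1,\xi_2$ be the fibre coordinates of $F^*$. Take $\sigma=f(y)\,dx^1\wedge dx^2$ with $f$ not constant. The corresponding bivector is $\pm f(y)\,\pa_{\xi_1}\wedge\pa_{\xi_2}$, so $G+\sigma$ has constant coefficients on each leaf.

The leafwise Moyal product of $G+\sigma$ is a homogeneous star product, of class $[\sigma]$ by Lemma \ref{lem.cl}. Its algebra has the same $\EH^1$, $d^1$, and $\EH^2$ as $\alge(M,F)$. By Theorem \ref{thm.star}, its differential $d^2$ is induced by $\delta_\sigma$.

The form $\alpha=dx^1\wedge dx^2\wedge d\xi_1\wedge d\xi_2$ is a $\delta$-cycle of weight $2$, and
$$
 \delta_\sigma\alpha=-d\,i_\sigma\alpha=\pm\, df\wedge dx^1\wedge dx^2 .
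$$
Since $*(dx^1\wedge dx^2)=\pm\,dx^1\wedge dx^2$, Proposition \ref{prop.E2} identifies $d^2[\alpha]$ with the class of $\pm\,dx^1\wedge dx^2\otimes df$ in $\cohom^{2,1}(Y,F_1)$. Its integral over the $(x^1,x^2)$-torus is a nonzero multiple of $df$. Therefore $d^2\ne0$.
\end{example}

\end{document}
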